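\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\GG{\mathbb G}
\def\BB{\mathcal B}
\def\Sym{\operatorname{Sym}}
\addtocounter{section}{-1}

\begin{document}
\title{Which modules come from unipotent bicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein and Kazhdan attach a normal Kashiwara crystal to each positive unipotent bicrystal of a reductive group $G$. We determine which $G^\vee$-modules with finite multiplicities have their crystal obtained in this way: the multiplicities must count lattice points in a finite union of closed rational cones, and this condition is sufficient. An obstruction coming from Ehrhart reciprocity then excludes binary forms of degrees $3$ to $6$, and shows that the space of $a\times b\times c$ tensors has a bicrystal only for matrices and for the format $2\times2\times2$. We also disprove the Berenstein--Kazhdan conjecture on saturated valuations and compute in closed form the $q$-multiplicities defined by their central charge.
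\end{abstract}

\maketitle

\section{Introduction}

This paper is a sequel to the last section of \cite{BK}, whose notation we keep. Everything we use from that paper is listed in Section \ref{s:recall}.

Let $G$ be a split reductive group with Langlands dual $G^\vee$. A positive $(U\times U,\chi^{st})$-linear bicrystal $({\bf X},{\bf p},f,\Theta)$ of $G$ tropicalizes to a normal crystal $\BB_{f,\Theta}$. The crystals of the coordinate rings of the cones over the flag varieties of $G^\vee$, and of their products, arise in this way. Berenstein and Kazhdan ask in \cite[\S7]{BK} how far this extends. They announce that binary cubics are out of reach, they conjecture a sufficient condition in terms of valuations, and they ask about the polynomials produced by the central charge. Our aim is to answer these three questions.

Call a $G^\vee$-module $V$ with finite multiplicities {\it tropical} if its crystal $\BB(V)$ is isomorphic to some $\BB_{f,\Theta}$. We prove the following.

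\smallskip
\noindent$\bullet$ The module $V$ is tropical if and only if its multiplicities count lattice points in the fibers of a finite union of closed rational cones. In that case the bicrystal can be chosen strongly positive and of type $w_0$ (Main Theorem \ref{t:criterion}).

\smallskip
\noindent$\bullet$ The algebra $\Sym(M)$ is not tropical if $M$ is irreducible and one of the Dynkin labels of its highest weight is $3,4,5$ or $6$ (Theorem \ref{t:forms}). The case $M=S^3\CC^2$ is the statement announced in \cite[\S7.1]{BK}.

\smallskip
\noindent$\bullet$ For $a\le b\le c$, the $GL_a\times GL_b\times GL_c$-module $\Sym(\CC^a\otimes\CC^b\otimes\CC^c)$ is tropical if and only if $a=1$ or $a=b=c=2$ (Theorem \ref{t:kron}). Thus Kronecker coefficients admit no rule obtained by tropicalizing subtraction-free functions, whether or not the resulting region is convex.

\smallskip
\noindent$\bullet$ The conjecture on saturated valuations in \cite[\S7.1]{BK} is false (Theorem \ref{t:val}).

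\smallskip
\noindent$\bullet$ The $q$-analogue of the tensor product multiplicity defined by the central charge is a generating function of ordinary multiplicities, with all weights shifted by multiples of $2\rho$ (Main Theorem \ref{t:charge}).
\smallskip

The use of reciprocity to rule out counting rules is due to King \cite{King} for Kronecker coefficients and to Kahle and Micha\l ek \cite{KM} for plethysm. The rays we use for $2\times2\times3$ tensors and for binary cubics are theirs. They exclude a single convex polytope. The set of highest weight elements in $\BB_{f,\Theta}$ need not be convex, so we need a form of the obstruction that holds for arbitrary closed complexes. The construction in Section \ref{s:criterion} is a simple case of the passage between bicrystals and varieties with potential developed by Berenstein and Li \cite{BL}. The description of tensor product multiplicities by a single potential, which underlies Section \ref{s:charge}, was also developed by Goncharov and Shen \cite{GS}.

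The scope of these results should be stated plainly. The proofs are elementary, and the results settle questions raised in \cite{BK} rather than the major open problems on tensor products. In particular, they do not advance the Kapovich--Millson saturation conjecture. The criterion is exact but numerical, and we cannot decide it for binary forms of degree at least $7$.

\section{Tropical modules and conical functions}

\subsection{Notation and recollections}\label{s:recall}
Let $T\subset B=TU\subset G$ be a maximal torus and a Borel subgroup. Put $\Lambda=X_\star(T)$, the weight lattice of $G^\vee$, and let $2\rho\in\Lambda$ be the sum of the positive coroots of $G$. For a locally finite $G^\vee$-module $V$, let $m_V(\lambda)$ be the multiplicity of the simple module $V_\lambda$ in $V$; it is $0$ for non-dominant $\lambda$. We always assume that all $m_V(\lambda)$ are finite.

The tropicalization $\tilde h$ of a positive rational function $h$ on a torus is obtained by replacing $(+,\times,/)$ with $(\min,+,-)$. It is a continuous, positively homogeneous, piecewise linear function with integer coefficients. We use the following facts.

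\smallskip
\noindent(F1) \cite[\S\S6.1, 6.2]{BK}. Let $({\bf X},{\bf p},f,\Theta)$ be a positive $(U\times U,\chi^{st})$-linear bicrystal of full support. A chart in $\Theta$ identifies the tropicalization of $X^-={\bf p}^{-1}(B^-)$ with $\ZZ^n$. The weight map $\tilde\gamma$ and the functions $-\tilde\varepsilon_i$ are tropicalizations of positive maps, and $\BB_{f,\Theta}=\{x\in\ZZ^n:\tilde f(x)\ge0\}$ is a normal crystal.

\smallskip
\noindent(F2) \cite[\S6.3]{BK}. On $X_B=Bw_0B$ put
$$f_B(ut\overline{w_0}u')=\chi^{st}(u)+\chi^{st}(u'),\qquad hw(ut\overline{w_0}u')=t .$$
This is a strongly positive bicrystal with $X_B^-=T\cdot B^-_{w_0}$, and $hw$ is the projection to $T$. The set $\{y:\tilde f_B(y)\ge0,\ \widetilde{hw}(y)=\lambda\}$ is the crystal $\BB(V_\lambda)$ for dominant $\lambda$ and is empty otherwise. We denote the union of these crystals by $\BB_0$.

\smallskip
\noindent(F3) \cite[\S\S2.5, 2.6, 3.2, 6.1, 6.3]{BK}. For $k\ge2$, the convolution power $X_B^{*k}$ is strongly positive. Its unipotent crystal is birationally $(B^-)^k$, and
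$${\bf p}=b_1\cdots b_k,\qquad f=\sum_j f_B(b_j),\qquad \Delta=f-f_B\circ{\bf p}.$$
One has $\tilde f=\min(\tilde f_B\circ\tilde{\bf p},\tilde\Delta)$ and $\BB_{f,\Theta}=\BB_0^k$. The map $\tilde{\bf p}:\BB_0^k\to\BB_0$ is a homomorphism of normal crystals, and $\tilde\Delta$ is invariant under the crystal operators. The formula for the central charge of a product writes $\Delta$ as a sum of positive functions. One summand has the form $f_B\circ{\bf m}$, where ${\bf m}$ is a positive map to $B^-$ with $hw\circ{\bf m}=hw\circ{\bf p}$.

\subsection{Conical functions}

\begin{definition}
A function $m:\Lambda\to\ZZ_{\ge0}$ is {\it conical} if there is a finite non-empty union $\Sigma$ of closed rational polyhedral cones in $\Lambda_\RR\times\RR^n$, for some $n$, such that
$$m(\lambda)=\#\{s\in\ZZ^n:(\lambda,s)\in\Sigma\}\qquad\text{for all }\lambda\in\Lambda .$$
\end{definition}

\begin{lemma}\label{l:cones}
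A subset of $\RR^N$ is a finite non-empty union of closed rational polyhedral cones if and only if it equals $\{\tilde D\ge0\}$ for a positive rational function $D$ on $\GG_m^N$.
\end{lemma}

\begin{proof}
The function $\tilde D$ is linear, with integer coefficients, on each cone of some complete rational fan. Hence $\{\tilde D\ge0\}$ is a union of the stated kind.

Conversely, write each cone $\sigma$ of the union as $\{\ell_1\ge0,\dots,\ell_p\ge0\}$ with $p\ge1$ integral linear forms. Let $D_\sigma$ be the sum of the corresponding characters of $\GG_m^N$, so that $\tilde D_\sigma=\min_j\ell_j$. Then $D=(\sum_\sigma D_\sigma^{-1})^{-1}$ is positive and $\tilde D=\max_\sigma\tilde D_\sigma$. The lemma is proved.
\end{proof}

\subsection{The criterion}\label{s:criterion}

\begin{maintheorem}\label{t:criterion}
For a locally finite $G^\vee$-module $V$ with finite multiplicities, the following are equivalent.
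\begin{enumerate}
\item[(a)] $\BB(V)\cong\BB_{f,\Theta}$ for a positive $(U\times U,\chi^{st})$-linear bicrystal of full support.
\item[(b)] The same holds with a strongly positive parabolic bicrystal of type $w_0$.
\item[(c)] The function $m_V$ is conical.
\end{enumerate}
\end{maintheorem}

\begin{proof}
The implication (b)$\Rightarrow$(a) is trivial.

Assume (a). Since $\BB_{f,\Theta}$ is normal, its highest weight elements are the $x\in\ZZ^n$ with $\tilde f(x)\ge0$ and $\tilde\varepsilon_i(x)\le0$ for all $i$. The number of those of weight $\lambda$ is $m_V(\lambda)$. Choose a complete rational fan on whose cones $\tilde f$, $\tilde\gamma$ and all the $\tilde\varepsilon_i$ are linear. It shows that
$$\Sigma=\{(\tilde\gamma(x),x):x\in\RR^n,\ \tilde f(x)\ge0,\ \tilde\varepsilon_i(x)\le0\ \text{for all }i\}$$
is a finite union of closed rational cones. This proves (c).

Assume (c), and let $S=\GG_m^n$. By Lemma \ref{l:cones} there is a positive function $D$ on $T\times S$ with $\{\tilde D\ge0\}=\Sigma$. Let $X$ be the open subset of $X_B\times S$ on which a denominator of $D(hw(g),s)$ does not vanish. It is affine, and it is stable under $U\times U$ acting on the first factor, because $hw$ is $U\times U$-invariant. Put
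$${\bf p}(g,s)=g,\qquad f(g,s)=f_B(g)+D(hw(g),s).$$
Then $f$ is $(U\times U,\chi^{st})$-linear, and the central charge is $D(hw(g),s)$.

Give $X^-\subset X_B^-\times S$ the product positive structure. The geometric crystal operators act through the first factor only, so the resulting bicrystal is strongly positive and parabolic of type $w_0$. Moreover,
$$\tilde f(y,s)=\min\big(\tilde f_B(y),\tilde D(\widetilde{hw}(y),s)\big).$$
By (F2), $\BB_{f,\Theta}$ is the disjoint union of the crystals $\BB(V_\lambda)$ over the lattice points $(\lambda,s)$ of $\Sigma$. This union is $\BB(V)$. The theorem is proved.
\end{proof}

\section{Modules that are not tropical}

\subsection{The obstruction}
Recall the Ehrhart--Macdonald reciprocity law \cite[\S4.6]{St}. Let $\sigma\subset\RR^n$ be a rational polytope with relative interior $\sigma^\circ$. Then $k\mapsto\#(k\sigma^\circ\cap\ZZ^n)$, for $k\ge1$, is a quasi-polynomial whose value at $-1$ is $(-1)^{\dim\sigma}\#(\sigma\cap\ZZ^n)$.

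\begin{proposition}\label{p:obstruction}
Let $V$ be tropical and let $\lambda\in\Lambda$. Then there is a quasi-polynomial $P$ with $P(k)=m_V(k\lambda)$ for all $k\ge1$. If $P(1)=0$, then $P(-1)=0$.
\end{proposition}

\begin{proof}
Take $\Sigma$ as in Main Theorem \ref{t:criterion}, and let $K=\{s\in\RR^n:(\lambda,s)\in\Sigma\}$. This is a finite union of closed rational polyhedra, and $m_V(k\lambda)=\#(kK\cap\ZZ^n)$. The set $K$ is bounded: otherwise it would contain a rational half-line, and some $kK$ would contain infinitely many lattice points.

Subdivide $K$ into a rational polyhedral complex with cells $\sigma$. The open cells partition $K$, so $m_V(k\lambda)$ is a quasi-polynomial $P(k)$, and
$$P(-1)=\sum_\sigma(-1)^{\dim\sigma}\#(\sigma\cap\ZZ^n).$$
Since $K$ is closed, it contains each closed cell $\sigma$. If $P(1)=0$, then $K$ has no lattice point and every term vanishes. The proposition is proved.
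\end{proof}

\begin{remark}
Suppose that $m_V(k\lambda)$ is the Hilbert function of a Cohen--Macaulay graded ring $R$ of negative $a$-invariant. Then $|P(-1)|$ is the dimension of the degree one part of the canonical module of $R$. So if $R$ is Gorenstein with $a$-invariant $-a$, the proposition, applied to $a\lambda$, requires $R_a\ne0$. In other words, there must be an anticanonical section.
\end{remark}

\subsection{Binary forms and irreducible modules}
Let $M$ be an irreducible $G^\vee$-module of highest weight $\xi$. Assume that a central one-parameter subgroup acts non-trivially on $M$, so that $\Sym(M)$ has finite multiplicities and the weight determines the degree. Let $\alpha$ be a simple root of $G^\vee$, and let $d$ be the corresponding Dynkin label of $\xi$. Denote by $c_d(k,\ell)$ the dimension of the space of covariants of degree $k$ and order $\ell$ of a binary form of degree $d$.

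\begin{lemma}\label{l:levi}
For integers $k,j\ge0$ with $kd\ge2j$, one has
$$m_{\Sym(M)}(k\xi-j\alpha)=c_d(k,kd-2j).$$
\end{lemma}

\begin{proof}
Let $M_\alpha\cong S^d\CC^2$ be the sum of the weight spaces of $M$ whose weights lie in $\xi-\ZZ\alpha$. The space of weight $k\xi-j\alpha$ in $\Sym(M)$ lies in $\Sym^k(M_\alpha)$. The raising operators of the other simple roots kill $M_\alpha$. So the highest weight vectors in this space are exactly those for the $SL_2$ of the root $\alpha$.
\end{proof}

\begin{theorem}\label{t:forms}
If some Dynkin label of $\xi$ lies in $\{3,4,5,6\}$, then $\Sym(M)$ is not tropical. In particular, for $n\ge2$ and $3\le d\le6$, no positive unipotent bicrystal of $GL_n$ has the crystal of $\Sym(S^d\CC^n)$ as its tropicalization.
\end{theorem}

\begin{proof}
By Lemma \ref{l:levi} and Proposition \ref{p:obstruction}, it suffices to find for each $d$ a pair $(k_0,\ell_0)$, with $k_0d-\ell_0$ even and non-negative, such that $P(k)=c_d(kk_0,k\ell_0)$ satisfies $P(1)=0$ and $P(-1)\ne0$. We use the classical descriptions of covariants and invariants \cite{GY,Sp}.

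Let $d=3$ and $(k_0,\ell_0)=(4,2)$. The covariants have the basis $F^aH^bT^\epsilon D^c$ with $\epsilon\in\{0,1\}$. Here $F,H,T,D$ have (degree, order) equal to $(1,3)$, $(2,2)$, $(3,3)$, $(4,0)$. A basis element has bidegree $(4k,2k)$ exactly when
$$a=2c-k,\qquad 2b=5k-6c-3\epsilon .$$
Thus $\epsilon\equiv k\pmod 2$ and $k/2\le c\le(5k-3\epsilon)/6$. Counting the values of $c$ gives
$$P(k)=\lfloor k/3\rfloor+1\quad(k\text{ even}),\qquad P(k)=\lfloor k/3\rfloor\quad(k\text{ odd}).$$
Hence $P(1)=0$ and $P(-1)=-1$.

Let $d=4$ and $(k_0,\ell_0)=(5,2)$. The covariants have the basis $F^aH^bT^\epsilon I^iJ^j$ with $\epsilon\in\{0,1\}$. The bidegrees of $F,H,T,I,J$ are $(1,4)$, $(2,4)$, $(3,6)$, $(2,0)$, $(3,0)$. For odd $k$, order $2k$ forces $\epsilon=1$ and $a+b=r$, where $r=(k-3)/2$. Let $p(n)$ be the quasi-polynomial that counts the solutions of $2i+3j=n$ in non-negative integers. It satisfies $p(-5-n)=-p(n)$. For odd $k\ge1$,
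$$P(k)=\sum_{b=0}^{r}p(5k-3-r-b).$$
For $k=1$ the sum is empty, so $P(1)=0$. Sums of quasi-polynomials extend to negative upper limits by the rule $\sum_{b=0}^{r}=-\sum_{b=r+1}^{-1}$. At $k=-1$ we have $r=-2$, so $P(-1)=-p(-5)=p(0)=1$.

For $d=5$ and $d=6$, take $(k_0,\ell_0)=(d+1,0)$. The Hilbert series $H_d(t)=\sum_n h_d(n)t^n$ of the invariants are
$$H_5=\frac{1+t^{18}}{(1-t^4)(1-t^8)(1-t^{12})},\qquad
H_6=\frac{1+t^{15}}{(1-t^2)(1-t^4)(1-t^6)(1-t^{10})}.$$
They show that $P(1)=h_d(d+1)=0$. Both series have negative degree. Hence $h_d$ is a quasi-polynomial for $n\ge0$, and $\sum_{n\ge1}h_d(-n)t^n=-H_d(1/t)$ by \cite[\S4.2]{St}. Since $H_d(1/t)=(-1)^dt^{d+1}H_d(t)$, we get $P(-1)=h_d(-d-1)=\pm1$.

The theorem is proved.
\end{proof}

For $d\le2$, the module $\Sym(S^d\CC^n)$ is multiplicity free, and its highest weights form a free monoid. It is therefore tropical by Main Theorem \ref{t:criterion}.

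\subsection{Tensors of order three}

\begin{theorem}\label{t:kron}
Let $a\le b\le c$. The $GL_a\times GL_b\times GL_c$-module $\Sym(\CC^a\otimes\CC^b\otimes\CC^c)$ is tropical if and only if $a=1$ or $a=b=c=2$.
\end{theorem}

\begin{proof}
The multiplicities are the Kronecker coefficients $g(\lambda,\mu,\nu)$ for partitions with at most $a$, $b$, $c$ parts.

For $a=1$, the Cauchy formula shows that they are the indicator function of a free monoid, so they are conical.

Let $a=b=c=2$. By Le Paige's theorem (see \cite{LTT}), the algebra of covariants is a free module with basis $1,T$ over a polynomial ring $\CC[F,D,Q_1,Q_2,Q_3]$, and $T^2$ has the same weight as $Q_1Q_2Q_3$. The monomials of this basis correspond to the points of the lattice
$$\ZZ^5+\ZZ\,(0,0,\tfrac12,\tfrac12,\tfrac12)$$
in the positive orthant, and the weight is an integral linear map on this lattice. The graph of this map over the orthant is a rational cone, so the multiplicities are conical.

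In every other case $a,b\ge2$ and $c\ge3$. Briand, Orellana and Rosas \cite{BOR} proved that
$$g\big((6k,6k),(7k,5k),(6k,4k,2k)\big)=\begin{cases}(k+2)/2,&k\text{ even},\\(k-1)/2,&k\text{ odd}.\end{cases}$$
Here $P(1)=0$ and $P(-1)=-1$, so Proposition \ref{p:obstruction} applies. The theorem is proved.
\end{proof}

\section{Saturated valuations}

The conjecture in \cite[\S7.1]{BK} concerns an affine $G^\vee$-variety $Y$ and a valuation $\nu:\CC[Y]\setminus\{0\}\to X_\star(S)$, where $S$ is a torus. It assumes that $\nu$ is {\it saturated}, meaning that the value semigroup contains every lattice point on each ray that it meets. It also assumes that $\nu$ is injective on some perfect basis ${\bf B}$. Its conclusion is that $\nu({\bf B})=\BB_{f,\Theta}$ for a strongly positive bicrystal with a chart $S\to X^-$.

\begin{theorem}\label{t:val}
This conjecture is false for $G^\vee=SL_2\times\GG_m$, even for a normal variety $Y$ whose coordinate ring has finite multiplicities.
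\end{theorem}

\begin{proof}
We use the standard non-finitely generated value semigroup on an elliptic curve (see \cite{LM}). Let $C$ be a smooth plane cubic and let $L=\mathcal O_C(1)$. Choose $P\in C$ such that $L(-3P)$ is not a torsion line bundle. Let $Z$ be the affine cone over $C$, so that $\CC[Z]=\bigoplus_{k\ge0}H^0(C,L^k)$. Put $Y=\CC^2\times Z$, with $SL_2$ acting on the first factor and $\GG_m$ on the second.

Fix a local parameter $\tau$ at $P$ and a local trivialization of $L$. They embed $\CC[Y]$ in $\CC[[\tau]][x,y,w]$, where $w$ records the degree $k$. Let $\nu$ assign to a function the lexicographically smallest $(a,b,k,j)\in\ZZ^4$ for which $x^ay^bw^k\tau^j$ occurs in it. This is a valuation.

For $k\ge1$, the Riemann--Roch theorem and the choice of $P$ give $h^0(L^k(-jP))=3k-j$ for $0\le j\le3k$. Hence $H^0(C,L^k)$ has a basis $z_{k,j}$, $0\le j<3k$, with $z_{k,j}$ vanishing at $P$ to order exactly $j$. Put $z_{0,0}=1$. The products $x^ay^bz_{k,j}$ form a weight basis ${\bf B}$ of $\CC[Y]$. It is perfect, because $x\partial_y$ and $y\partial_x$ take each basis vector to a multiple of a basis vector.

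The valuation is injective on ${\bf B}$, and $\nu({\bf B})$ is the whole value semigroup:
$$\nu({\bf B})=\{(a,b,k,j):a,b\ge0,\ \text{and either }0\le j<3k\text{ or }k=j=0\}.$$
This semigroup is saturated, so the hypotheses of the conjecture hold.

Suppose that $\nu({\bf B})=\{\tilde f\ge0\}$ for a positive function $f$. Then $\tilde f(0,0,k,3k-1)\ge0$ for all $k\ge1$. By homogeneity and continuity, $\tilde f(0,0,1,3)\ge0$. But $(0,0,1,3)\notin\nu({\bf B})$. This contradiction proves the theorem.
\end{proof}

\section{The central charge}\label{s:charge}

\subsection{The formula}
Assume that $G$ is not a torus, and fix $k\ge2$. For weights $\lambda_1,\dots,\lambda_k,\mu$, let $m(\lambda_1,\dots,\lambda_k;\mu)$ be the multiplicity of $V_\mu$ in $V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_k}$. It is defined to be $0$ if one of the weights is not dominant. Following \cite[\S7.3]{BK}, put
$$[V_\mu:V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_k}]_q=\sum_C q^{\tilde\Delta(C)},$$
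where $C$ runs over the connected components of highest weight $\mu$ in $\BB(V_{\lambda_1})\times\cdots\times\BB(V_{\lambda_k})$.

\begin{maintheorem}\label{t:charge}
Let $m_n=m(\lambda_1-2n\rho,\dots,\lambda_k-2n\rho;\mu-2n\rho)$. Then
$$[V_\mu:V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_k}]_q=\sum_{n\ge0}(m_n-m_{n+1})\,q^n .$$
\end{maintheorem}

The proof rests on a scaling symmetry of the bicrystal.

\begin{lemma}\label{l:shift}
There are bijections $\sigma$ of the tropicalizations of $X_B^-$ and of $(X_B^{*k})^-$ that commute with $\tilde{\bf p}$ and have the following properties.
\begin{enumerate}
\item[(a)] On the first set, $\tilde f_B\circ\sigma=\tilde f_B+1$ and $\widetilde{hw}\circ\sigma=\widetilde{hw}+2\rho$.
\item[(b)] On the second set, $\sigma$ acts diagonally and $\tilde\Delta\circ\sigma=\tilde\Delta+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cocharacter $\rho$ of the adjoint group defines automorphisms $a_c=\operatorname{Ad}\rho(c)$ of $G$, for $c\in\GG_m$. They fix $T$ pointwise and satisfy
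$$\chi^{st}\circ a_c=c\,\chi^{st},\qquad a_c(\overline{w_0})=(2\rho)(c)\,\overline{w_0}.$$
Therefore $f_B\circ a_c=cf_B$ and $hw\circ a_c=(2\rho)(c)\cdot hw$. Since $a_c$ is a group automorphism, its diagonal action on $(B^-)^k$ commutes with ${\bf p}$ and multiplies $\Delta$ by $c$.

The charts on $X_B^-$ have the form $t\,x_{-i_1}(c_1)\cdots x_{-i_N}(c_N)$, where
$$x_{-i}(z)=\phi_i\begin{pmatrix}z^{-1}&0\\1&z\end{pmatrix}.$$
One has
$$a_c(x_{-i}(z))=\alpha_i^\vee(c)\,x_{-i}(cz),\qquad x_{-i}(z)\,t=s_i(t)\,x_{-i}(z\,\alpha_i(t)^{-1}).$$
So in each chart the action of $\GG_m$ is given by monomials. It is therefore positive and tropicalizes to an action of $\ZZ$. Take $\sigma$ to be the action of $1\in\ZZ$. Then (a) and (b) are the tropicalizations of the identities above. The lemma is proved.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{t:charge}]
For a point $y$ of the tropicalization of $X_B^-$ and arbitrary weights $\lambda_\bullet=(\lambda_1,\dots,\lambda_k)$, let $N_n(\lambda_\bullet,y)$ be the number of tuples $x=(x_1,\dots,x_k)$ with
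$$\widetilde{hw}(x_j)=\lambda_j\ \text{ for all }j,\qquad\tilde{\bf p}(x)=y,\qquad\tilde\Delta(x)\ge n .$$
By Lemma \ref{l:shift},
\begin{equation}\label{e:shift}
N_n(\lambda_\bullet,y)=N_0(\lambda_\bullet-2n\rho,\sigma^{-n}y).
\end{equation}

Suppose that $y\in\BB(V_\mu)\subset\BB_0$ and $n\ge0$. By (F3), each tuple counted by $N_n(\lambda_\bullet,y)$ lies in $\BB_0^k$. In particular, the count is $0$ unless all $\lambda_j$ are dominant. If they are, every component of $\prod_j\BB(V_{\lambda_j})$ is isomorphic to some $\BB(V_{\mu'})$. The homomorphism $\tilde{\bf p}$ maps it isomorphically onto $\BB(V_{\mu'})\subset\BB_0$, since it takes the highest weight element to a highest weight element of the same weight. Thus $N_n(\lambda_\bullet,y)$ is the number of components $C$ of highest weight $\mu$ with $\tilde\Delta(C)\ge n$. In particular, $N_0(\lambda_\bullet,y)=m(\lambda_\bullet;\mu)$.

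It remains to show that $N_n(\lambda_\bullet,y)=m_n$ for one choice of $y\in\BB(V_\mu)$.

If $\mu-2n\rho$ is dominant, choose $y'\in\BB(V_{\mu-2n\rho})$ and put $y=\sigma^ny'$. Then $\tilde f_B(y)\ge n\ge0$ and $\widetilde{hw}(y)=\mu$, so $y\in\BB(V_\mu)$. By \eqref{e:shift}, $N_n(\lambda_\bullet,y)=N_0(\lambda_\bullet-2n\rho,y')=m_n$.

If $\mu-2n\rho$ is not dominant, then $m_n=0$. By the last statement of (F3), the inequality $\tilde\Delta(x)\ge0$ implies $\tilde f_B(\tilde{\bf m}(x))\ge0$. By (F2), the weight $\widetilde{hw}(\tilde{\bf p}(x))=\widetilde{hw}(\tilde{\bf m}(x))$ is then dominant. So the right side of \eqref{e:shift} vanishes for every $y\in\BB(V_\mu)$.

In both cases exactly $m_n$ components have $\tilde\Delta(C)\ge n$. The theorem is proved.
\end{proof}

\subsection{The underlying filtration}
Let $R=\CC[(G^\vee/U^\vee)^{k+1}]^{G^\vee}$. This is a domain whose graded pieces are the spaces of invariants in $(k+1)$-fold tensor products. The invariant pairing on $V_{2\rho}$ gives elements $p_{j,j+1}\in R$, for $j\in\ZZ/(k+1)$. Each weight occurs in two of them, so their product has degree $(4\rho,\dots,4\rho)$. If $\rho$ is a weight of $G^\vee$, use the pairing on $V_\rho$ instead; the product $\varpi$ then has degree $(2\rho,\dots,2\rho)$. We can always arrange this by passing to a finite cover of $G^\vee$, which does not change the numbers $m_n$.

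\begin{corollary}
The polynomial $[V_\mu:V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_k}]_q$ is the Poincar\'e polynomial of the filtration by divisibility by $\varpi$ on the graded piece of $R$ corresponding to $(\lambda_1,\dots,\lambda_k,-w_0\mu)$. It is symmetric in these $k+1$ weights.
\end{corollary}

\begin{proof}
Multiplication by $\varpi^n$ is injective, so the $n$-th step of the filtration has dimension $m_n$. Each $m_n$ is symmetric in the $k+1$ weights, because $-w_0\rho=\rho$.
\end{proof}

\begin{example}
Let $G^\vee=SL_2$, and let $V_c\subset V_a\otimes V_b$ with $a,b,c\in\ZZ_{\ge0}$. Then
$$[V_c:V_a\otimes V_b]_q=q^{\min(a+b-c,\ a+c-b,\ b+c-a)/2}.$$
\end{example}

\section{Open questions}

The obstruction of Proposition \ref{p:obstruction} is tied to small representations, where anticanonical covariants can fail to exist.

\begin{question}
Is $\Sym(S^d\CC^2)$ tropical for $d\ge7$? More generally, is the coordinate ring of an affine $G^\vee$-variety $Y$ tropical whenever $\CC[Y]^{U^\vee}$ is Cohen--Macaulay and has Frobenius split reductions?
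\end{question}

The counterexample in Theorem \ref{t:val} has a value semigroup that is not finitely generated.

\begin{question}
Does the conjecture of \cite[\S7.1]{BK} hold when the value semigroup is finitely generated?
\end{question}

\end{document}
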